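\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}
\newtheorem*{hypo*}{Assumption}
\numberwithin{equation}{section}

\newcommand{\un}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tP}{\widetilde P}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title[Optimal rate for the Fleming-Viot particle system]{The optimal rate of convergence to equilibrium for the Fleming-Viot particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

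\begin{document}

\begin{abstract}
We consider a Fleming-Viot system of $N$ particles with bounded killing rate, driven by a Markov chain on a countable set or by a process with transition densities. We prove that it is exponentially ergodic in Wasserstein distance, uniformly in $N$, if and only if the conditioned process is uniformly exponentially ergodic. The killing rate need not be small. For every irreducible chain, the optimal rate of the particle system converges to that of the conditioned process. When the latter rate is attained, the difference is $O(1/N)$, and this order cannot be improved. On a finite space we deduce the convergence of the spectral gap, which Cloez and Thai left open even for two points, and a cutoff with bounded window.
\end{abstract}

\maketitle

{\footnotesize \textbf{Mathematics Subject Classification:} 60K35, 60J27, 60B10, 37A25.}

\tableofcontents

\section{Introduction}

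A Fleming-Viot particle system consists of $N$ copies of a killed Markov process, in which each killed particle restarts from the position of another one. It approximates the law of the process conditioned on survival \cite{BHM,DM}. On a countable space, Cloez and Thai \cite{CT} proved that it converges to equilibrium at a rate independent of $N$, provided that the oscillation of the killing rate is smaller than a mixing coefficient of the chain. In this paper we replace their condition by a necessary and sufficient one (Theorem \ref{th:main}) and we identify the optimal rate (Theorem \ref{th:rate}).

Here is the model. Let $(Z_t)_{t\ge0}$ be a c\`adl\`ag Markov process on a Polish space $F$, with Borel transition semigroup $(M_t)_{t\geq 0}$, and let $p:F\to[0,\mathbf p]$ be a bounded Borel killing rate. The killed and the conditioned semigroups are
$$
P_t\varphi(y)=\E_y\Big[\varphi(Z_t)e^{-\int_0^tp(Z_s)ds}\Big]\quad\text{and}\quad \mu T_t=\frac{\mu P_t}{\mu P_t\un}.
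$$
A probability measure fixed by every $T_t$ is a quasi-stationary distribution (QSD). For $N\ge2$ and $x\in F^N$, let $x^{i\leftarrow y}$ be obtained from $x$ by replacing $x_i$ with $y$. The particle system $X_t=(X^1_t,\dots,X^N_t)$ moves as $N$ independent copies of $Z$, with additional jumps generated by
$$
\cR f(x)=\frac1{N-1}\sum_{i\ne j}p(x_i)\big(f(x^{i\leftarrow x_j})-f(x)\big).
$$
Its configuration $\eta_t=\sum_i\delta_{X^i_t}$ is a Markov process on the set $E_N$ of sums of $N$ Dirac masses. We write $(S_t)_{t\geq 0}$ for its semigroup, and $m(x)$ or $m(\eta)$ for the normalized empirical measure. By the \emph{discrete case} we mean that $F$ is countable, with at least two points, and that $Z$ is an irreducible non-explosive chain with rate matrix $Q$, possibly unbounded. This contains the setting of \cite{CT}. We then denote by $\cL$ the generator of the particle system.

\subsection*{Long time behavior}

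Let $\|\cdot\|$ be the total mass norm on signed measures, so that $\dtv(\mu,\mu')=\frac12\|\mu-\mu'\|$. As in \cite{CT}, we use on $E_N$ the distance $d_1(\eta,\eta')=\frac12\|\eta-\eta'\|$, which counts the particles that must be moved, and the associated Wasserstein distance $\mathcal W_{d_1}$. Let $\beta_N(t)$ be the smallest constant such that
$$
\mathcal W_{d_1}(\Law(\eta_t),\Law(\eta'_t))\le\beta_N(t)\,\mathcal W_{d_1}(\Law(\eta_0),\Law(\eta_0'))
$$
for any two systems of $N$ particles. In the discrete case, \cite[Theorem 1.1]{CT} states that $\beta_N(t)\le e^{-\rho t}$, where
$$
\rho=\inf_{i\ne i'}\Big(Q_{i,i'}+Q_{i',i}+\sum_{j\ne i,i'}Q_{i,j}\wedge Q_{i',j}\Big)-(\sup p-\inf p).
$$
This gives no convergence when $p$ oscillates strongly, or when two sites are not neighbors and have no common neighbor. We compare $\beta_N$ instead with
$$
\beta(t)=\sup_{\mu,\mu'}\dtv(\mu T_t,\mu'T_t).
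$$

\begin{hypo*}[densities and uniform ergodicity]\
\begin{itemize}
\item[$(D)$] For each $t>0$, the measures $M_t(y,\cdot)$, $y\in F$, are absolutely continuous with respect to a common $\sigma$-finite measure.
\item[$(U)$] There are $C_0,\gamma>0$ and an integer $r\ge1$ such that, for all $t\geq 0$,
$$\beta(t)\le C_0\,\kappa(t),\qquad\text{where }\kappa(t)=(1+t)^{r-1}e^{-\gamma t}.$$
\end{itemize}
\end{hypo*}

Assumption $(D)$ always holds on a countable space. The usual value of $r$ is $1$, and larger values allow for Jordan blocks.

\begin{theo}[Wasserstein ergodicity at the rate of the conditioned process]\label{th:main}
Under $(D)$ and $(U)$, there is $C>0$ such that, for all $N\ge2$ and $t\ge0$,
\begin{equation}\label{eq:main}
\beta_N(t)\le C(1+t)^{r-1}e^{-(\gamma-CN^{-1/r})t}.
\end{equation}
Moreover, the particle system has a unique invariant distribution $\nu_N$, and there are $c,C'>0$ such that $\beta_N(t)\le C'e^{-ct}$ for all $N\ge2$ and $t\ge0$.

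Conversely, $\beta(t)\le\liminf_N\beta_N(t)$ always holds. Hence $(U)$ is necessary for such a uniform bound.
\end{theo}

Assumption $(U)$ holds when $\rho>0$. It also holds, for an arbitrary bounded $p$, for every finite irreducible chain \cite{DS}, for birth and death chains which come down from infinity, and for smooth elliptic diffusions on a torus; see \cite{CV} for a general criterion. Our constants are not explicit, so the bound of \cite{CT} remains preferable for small times. A prefactor is however unavoidable (Remark \ref{rq:prefactor}).

To our knowledge, the earlier rates independent of $N$ were either perturbative or restricted to special models. Journel and Monmarch\'e treat diffusions on the torus with weak interaction \cite{JM1}, and hard killing at low temperature \cite{JM2}. Corujo \cite{Cor} treats a constant killing rate on a finite space, and lists the spectrum of the model with selection as an open problem. For particle filters in discrete time, where the particles are conditionally independent at each step, forgetting in time $O(\log N)$ is proved in \cite{KLSV} under a strong mixing condition. Propagation of chaos uniformly in time is known under assumptions like $(U)$ \cite{Rou,CC,JR}, and also for Brownian motion with hard killing \cite{CCJS}. These last estimates contain an error which does not decay in time, so they give no rate of convergence to $\nu_N$. We do not treat hard killing, and we do not know whether $(D)$ is needed on uncountable spaces.

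\subsection*{The optimal rate}

Define
$$
\gamma_N=\sup\{c\ge0:\beta_N(t)=O(e^{-ct})\},\qquad\gamma_*=\sup\{c\ge0:\beta(t)=O(e^{-ct})\}.
$$
The constant implicit in the definition of $\gamma_N$ may depend on $N$. An upper bound on $\gamma_N$ therefore does not follow from the converse part of Theorem \ref{th:main}.

\begin{theo}[Convergence of the rates]\label{th:rate}
In the discrete case, with no further assumption,
$$\lim_{N\to\infty}\gamma_N=\gamma_*\in[0,\infty].$$
If $(U)$ holds with $\gamma=\gamma_*$, then $\gamma_N=\gamma_*+O(N^{-1/r})$.
\end{theo}

For $r=1$ the error is $O(1/N)$. Theorem \ref{th:sharp} shows that this order cannot be improved, either here or in \eqref{eq:main}.

\subsection*{Two consequences on a finite space}

Consider the discrete case with $F$ finite. By the Perron-Frobenius theorem, $\gamma_*$ is the difference between the top eigenvalue of the matrix $Q-\mathrm{diag}(p)$ and the largest real part of its other eigenvalues. Let $r$ be the largest size of a Jordan block among the eigenvalues having this real part. Then $(U)$ holds with $\gamma=\gamma_*$, and $\beta(t)$ is of the exact order $\kappa(t)$. Let $\lambda_N$ be the spectral gap of the particle system, that is, the smallest real part of a non-zero eigenvalue of $-\cL$ on $E_N$.

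\begin{coro}[Spectral gap]\label{cor:gap}
We have $\lambda_N=\gamma_*+O(N^{-1/r})$. In particular $\inf_N\lambda_N>0$.
\end{coro}

For two points, Cloez and Thai proved that $\inf_N\lambda_N>0$. They observed the convergence numerically and left it open \cite[Section 4.4]{CT}; see also \cite{CT2}.

\begin{coro}[Cutoff]\label{cor:cutoff}
Let
$$d_N(t)=\max_{\eta\in E_N}\dtv(\delta_\eta S_t,\nu_N),\qquad t_N=\frac{\log N}{2\gamma_*}+\frac{r-1}{\gamma_*}\log\log N.$$
There is $C>0$ such that, for every $s>0$,
$$
\limsup_{N\to\infty}d_N(t_N+s)\le Ce^{-\gamma_*s},\qquad\liminf_{N\to\infty}d_N(t_N-s)\ge1-Ce^{-2\gamma_*s}.
$$
\end{coro}

The closest result is that of Barbour, Brightwell and Luczak \cite{BBL}, who prove a cutoff with bounded window for density dependent chains with an attracting fixed point. For neutral models, see \cite{Cor}. We include the corollary because it follows quickly from \eqref{eq:main}, uniformly over all initial configurations.

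Section \ref{sect:proof} contains the proofs. A commutation relation shows that the first differences of $S_tf$ decay like $\beta(t)$, up to an error controlled by the second differences (Subsection \ref{sect:comm}). The main step is to prove that the second differences decay strictly faster (Subsection \ref{sect:second}). Section \ref{sect:two} shows on the two point space that the results are sharp.

\section{Proof of the main theorems}\label{sect:proof}

The letters $c,C$ denote positive constants which do not depend on $N$ or on time, while $C_t$ may depend on $t$ in a locally bounded way. The symbol $o(1)$ refers to $N\to\infty$ and is uniform in the initial positions and the test functions. Functions on $E_N$ are bounded and measurable, and are identified with symmetric functions on $F^N$.

Let $[f]_1$ be the Lipschitz constant of $f$ for $d_1$. By Kantorovich-Rubinstein duality for lower semicontinuous distances \cite[Theorem 1.14]{Vil},
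$$\beta_N(t)=\sup\{[S_tf]_1:[f]_1\le1\}.$$
For $\zeta\in E_{N-2}$, set
\begin{align*}
\nabla^2f(\zeta;y,y';z,z')={}&f(\zeta+\delta_{y'}+\delta_{z'})-f(\zeta+\delta_y+\delta_{z'})\\
&-f(\zeta+\delta_{y'}+\delta_z)+f(\zeta+\delta_y+\delta_z),
\end{align*}
and $[f]_2=\sup|\nabla^2f|$. Note that $[f]_2\le2[f]_1$.

\subsection{Preliminaries}

The facts in this subsection are essentially known. See \cite{CV} for the first lemma, \cite{DM,Rou} for the second, and \cite{FM,AFG} for the graphical construction.

\begin{lem}[The killed semigroup]\label{lem:killed}
Assume $(U)$. There are a QSD $\nu$ and a function $h$ such that, with $\theta=\nu(p)$, $\tP_t=e^{\theta t}P_t$ and $\Pi\varphi=\varphi-\nu(\varphi)h$,
\begin{gather}
c\le h\le C,\quad c\le\tP_t\un\le C,\quad\nu(h)=1,\quad\tP_th=h,\quad\nu\tP_t=\nu,\notag\\
c\beta(t)\le\|\tP_t\Pi\|_{\infty\to\infty}\le C\beta(t),\label{eq:spec}\\
\|\mu T_t-\mu'T_t\|\le C\beta(t)\|\mu-\mu'\|.\label{eq:lip}
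\end{gather}
Moreover there are $n\geq 1$, $c_0>0$ and a probability measure $\pi$ such that $M_n(y,\cdot)\ge c_0\pi$ for all $y\in F$.
\end{lem}

\begin{proof}
The family $(\mu T_t)_t$ is Cauchy in total variation, and its limit $\nu$ is a QSD. We have
$$\mu\tP_t\un=\exp\Big(-\int_0^t(\mu T_s-\nu)(p)\,ds\Big).$$
As $\beta$ is integrable, $\tP_t\un$ is bounded above and below and converges uniformly to a function $h$. This gives the first line. If $\nu(\varphi)=0$, then $\mu\tP_t\varphi=\mu\tP_t\un\cdot(\mu T_t-\nu)(\varphi)$, whence \eqref{eq:spec}. For any $\varphi$, the function $\psi=\varphi-\mu'T_t\varphi$ satisfies $\|\tP_t\psi\|_\infty\le C\beta(t)\|\varphi\|_\infty$ and
$$(\mu T_t-\mu'T_t)\varphi=(\mu-\mu')\tP_t\psi\,/\,\mu\tP_t\un,$$
whence \eqref{eq:lip}. Finally the Markov kernel $h^{-1}\tP_1h$ is uniformly ergodic by \eqref{eq:spec}. One of its powers is therefore bounded below by a fixed non-zero measure \cite[Theorem 16.0.2]{MT}. We conclude using $M_n\ge P_n$.
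\end{proof}

Whenever $(U)$ is assumed, we change the unit of time so that $n=1$.

We shall use the following form of Duhamel's formula, which needs no generator. Suppose that a bounded kernel $\mathcal A$ intertwines two Markov semigroups, $\mathcal A\mathcal M_t=\mathcal M'_t\mathcal A$. Let $U_t$ and $U_t'$ be their perturbations by bounded kernels $V$ and $V'$. Telescoping in the Dyson series gives
\begin{equation}\label{eq:duhamel}
\mathcal AU_t-U'_t\mathcal A=\int_0^tU'_{t-s}(\mathcal AV-V'\mathcal A)U_s\,ds.
\end{equation}
Set $\Lambda_t=\exp(-\int_0^tm(X_s)(p)ds)$ and, under $(U)$,
$$W_tg(x)=\E_x\big[e^{-\theta t}\Lambda_t^{-1}g(X_t)\big],\qquad H(x)=1/m(x)(h).$$

\begin{lem}[Finite time approximation]\label{lem:lln}
For $\|\varphi\|_\infty\le1$,
\begin{equation}\label{eq:lln}
\E_x|m(X_t)(\varphi)-m(x)T_t\varphi|^2\le C_t/N.
\end{equation}
Under $(U)$ we also have
\begin{gather}
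e^{-C(1+t)/N}H\le W_tH\le e^{C(1+t)/N}H,\label{eq:WH}\\
\|W_tg-W_t\un\cdot S_tg\|_\infty\le C_tN^{-1/2}\|g\|_\infty.\label{eq:WS}
\end{gather}
\end{lem}

\begin{proof}
For $k=1,2$ and $\phi$ on $F^k$, let $\mathcal A\phi(x)$ be the average of $\phi$ over the $k$-tuples of distinct particles. It intertwines $M_t^{\otimes k}$ and $M_t^{\otimes N}$. Take $V=-\sum_{i\le k}p(y_i)$ and $V'=\cR-k\,m(p)$. Since
$$\cR\, m(\varphi)=\tfrac N{N-1}\big(m(p)m(\varphi)-m(p\varphi)\big)$$
and the jumps of $m(\varphi)$ are at most $2/N$, we get $(\mathcal AV-V'\mathcal A)\varphi^{\otimes k}=O(1/N)$. By \eqref{eq:duhamel},
$$\big|\E_x[(\Lambda_tm(X_t)(\varphi))^k]-(m(x)P_t\varphi)^k\big|\le C_t/N.$$
Thus $\Lambda_tm(X_t)(\varphi)$ has bias and variance at most $C_t/N$. Using this for $\varphi$ and for $\un$, together with $e^{-\mathbf pt}\le\Lambda_t\le1$, we obtain \eqref{eq:lln} and \eqref{eq:WS}.

For $t\le1$, the variable $Y=e^{\theta t}\Lambda_tm(X_t)(h)$ is bounded above and below. It has mean $m(x)(h)+O(1/N)$ and variance $O(1/N)$. Hence $W_tH=\E[1/Y]=He^{O(1/N)}$, and \eqref{eq:WH} follows by iteration.
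\end{proof}

We now construct the systems issued from all $x\in F^N$ on one probability space, up to a given time $t$. For each $i\ne j$, draw arrows $j\to i$ at rate $\mathbf p/(N-1)$, with independent marks uniform on $[0,\mathbf p]$. At such an arrow, particle $i$ takes the position of particle $j$ if the mark is below $p(X^i)$. An arrow \emph{touches} its two endpoints. Cut the time line of each label at the times when it is touched. On each resulting interval, of length $s$ say, move the particle by an independent random map $\Phi$ such that $\Phi(y)$ has law $M_s(y,\cdot)$ for all $y$. Under $(U)$, when $s=1$, we choose $\Phi$ to be with probability $c_0$ a constant map whose value has law $\pi$. We call this a \emph{regeneration}.

Let $I_i$ be the set of labels that can be reached from $i$ by following arrows forward in time during $[0,t]$, with $i\in I_i$. Then $X^l_t(x)$ depends only on the coordinates $x_i$ such that $l\in I_i$. For every $k$ and $i\ne j$,
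\begin{equation}\label{eq:clusters}
\E|I_i|^k\le C_{t,k},\qquad\E\big[(|I_i|+|I_j|)^k;\,I_i\cap I_j\ne\emptyset\big]\le C_{t,k}/N.
\end{equation}
Indeed, these sets are dominated by Yule processes of rate $\mathbf p$. As long as they are disjoint, they meet at rate $2\mathbf p|I_i||I_j|/(N-1)$, and the Markov property at the meeting time gives the second bound. By time reversal, $I_l^*=\{i:l\in I_i\}$ has the same law as $I_l$.

Give the labels $1$ and $2$ to the two particles that vary in $\nabla^2$. Then $\nabla^2S_tf=\E\,\Xi$, where $\Xi$ is an alternating sum of four values of $f$. We always have $|\Xi|\le2|I_1|[f]_1$. If $I_1\cap I_2=\emptyset$, then moving the particles one at a time writes $\Xi$ as a sum of $|I_1||I_2|$ second differences of $f$. Hence
\begin{equation}\label{eq:crude}
[S_tf]_1\le C_t[f]_1,\qquad[S_tf]_2\le C_t\big([f]_2+[f]_1/N\big).
\end{equation}

\subsection{A commutation relation}\label{sect:comm}

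Commuting a gradient with a semigroup is a classical way to prove Wasserstein bounds; see \cite{CJ} for birth and death processes. The gradient suited to our model is
$$
\cG f(y,x)=\frac1N\sum_{i=1}^N\big(f(x^{i\leftarrow y})-f(x)\big).
$$
Below, $\tP_t$ and $\Pi$ act on the variable $y$, while $W_t$ and $\cR$ act on $x$.

\begin{lem}[Commutation]\label{lem:comm}
Assume $(U)$. There is an operator $\mathcal E$ satisfying $\|\mathcal Ef\|_\infty\le C([f]_2+[f]_1/N)$ such that
\begin{equation}\label{eq:comm}
\cG S_tf=(\tP_t\otimes W_t)\cG f+\int_0^t(\tP_{t-s}\otimes W_{t-s})\,\mathcal ES_sf\,ds.
\end{equation}
Moreover
\begin{equation}\label{eq:convert}
[f]_1\le C\big(\|\Pi\cG f\|_\infty+[f]_2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $f_{ij}(a,b)$ be the value of $f$ when $(x_i,x_j)$ is replaced by $(a,b)$. It is symmetric in $(a,b)$. Let $\langle\cdot\rangle$ denote the average over the ordered pairs $i\ne j$. Exchanging $i$ and $j$ shows that
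\begin{equation}\label{eq:sym}
\big|\langle f_{ij}(x_j,x_j)-f_{ij}(x_i,x_j)\rangle\big|=\tfrac12\big|\langle f_{ij}(x_j,x_j)-2f_{ij}(x_i,x_j)+f_{ij}(x_i,x_i)\rangle\big|\le\tfrac12[f]_2 .
\end{equation}
The jumps which do not involve the replaced particle commute with the replacement. Therefore
$$
\cG\cR f-\cR\cG f=p(y)\big\langle f_{ij}(x_j,x_j)-f_{ij}(y,x_j)\big\rangle+\big\langle p(x_j)\big(f_{ij}(y,y)-f_{ij}(x_i,y)\big)\big\rangle.
$$
By \eqref{eq:sym}, the first term is $-p(y)\cG f+O([f]_2)$. In the second term we use
$$f_{ij}(y,y)-f_{ij}(x_i,y)=f(x^{i\leftarrow y})-f(x)+O([f]_2)$$
and $\frac1{N-1}\sum_{j\ne i}p(x_j)=m(p)+O(1/N)$. So the operator
$$\mathcal E=\cG\cR-\big(\cR+m(p)-p(y)\big)\cG$$
satisfies the stated bound. Now $\cG M_t^{\otimes N}=M_t^{\otimes(N+1)}\cG$, and the perturbation of $M_t^{\otimes(N+1)}$ by $\cR+m(p)-p(y)$ is $\tP_t\otimes W_t$. Thus \eqref{eq:comm} is a case of \eqref{eq:duhamel}.

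Next write $\cG f(y,x)=\Pi\cG f(y,x)+a(x)h(y)$ and integrate against $m(x)(dy)$. By \eqref{eq:sym}, the left side gives at most $[f]_2/2$ in absolute value. As $h\ge c$, both $|a(x)|$ and $\|\cG f\|_\infty$ are bounded by $C(\|\Pi\cG f\|_\infty+[f]_2)$. Finally, by symmetry of $f$, the differences $f(x^{i\leftarrow y})-f(x^{i\leftarrow z})$ for two values of $i$ differ by at most $[f]_2$. Hence $[f]_1\le2\|\cG f\|_\infty+[f]_2$.
\end{proof}

\subsection{Decay of the second differences}\label{sect:second}

\begin{theo}[Second differences]\label{th:second}
Assume $(D)$ and $(U)$. There are $\tau_*,C>0$ such that, for all large $N$ and all $f$,
$$
[S_{\tau_*}f]_2\le e^{-3\gamma\tau_*/2}[f]_2+\frac CN[f]_1.
$$
\end{theo}

The sets $I_i$ grow exponentially, so the coupling alone cannot prove this. We show that the second differences of $S_1f$ are almost bilinear in the displacements between well populated regions. Only the \emph{average} discrepancy created by a particle then matters, and this average is governed by $(T_t)$.

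Given $\varepsilon\in(0,1)$, we partition $F$ into countably many Borel \emph{cells} such that
$$\|M_\varepsilon(y,\cdot)-M_\varepsilon(y',\cdot)\|\le\varepsilon$$
whenever $y,y'$ lie in the same cell. This is possible by $(D)$ and the separability of $L^1$. On a countable space, the cells can be taken to be the points.

\begin{lem}[Smoothing]\label{lem:smooth}
Let $u=S_1f$ and $e(f)=\sqrt\varepsilon\,[f]_2+[f]_1/N$. The following bounds hold with $C$ independent of $\varepsilon$ and of the cells.
\begin{enumerate}
\item[(i)] If $y,y'$ are in the same cell, then $|\nabla^2u(\zeta;y,y';z,z')|\le Ce(f)$.
\item[(ii)] If $\zeta\in E_{N-3}$ has at least $n$ particles in the cell of $w$ and at least $n$ in the cell of $w'$, then
$$|\nabla^2u(\zeta+\delta_w;y,y';z,z')-\nabla^2u(\zeta+\delta_{w'};y,y';z,z')|\le C\big(e(f)+n^{-1/2}[f]_2\big).$$
\item[(iii)] If $\zeta\in E_{N-1}$ has at least $n$ particles at each of the points $w$ and $w'$, then $|u(\zeta+\delta_w)-u(\zeta+\delta_{w'})|\le Cn^{-1/2}\|f\|_\infty$.
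\end{enumerate}
\end{lem}

\begin{proof}
We use the graphical construction on $[0,1]$. By \eqref{eq:clusters}, the part of $\Xi$ on $\{I_1\cap I_2\ne\emptyset\}$ has $L^1$ norm at most $C[f]_1/N$, and the remaining part has $L^2$ norm at most $C[f]_2$.

(i) The label $1$ is touched before time $\varepsilon$ with probability at most $2\mathbf p\varepsilon$. This event and $\{I_1\cap I_2\ne\emptyset\}$ contribute at most $Ce(f)$ to $\E\,\Xi$. Outside them, condition on the arrows, and let $s\ge\varepsilon$ be the length of the first interval of the label $1$. The conditional expectation of $\Xi$ is $M_sg(y')-M_sg(y)$, where $g(a)$ is the expected effect of changing $z$ into $z'$ when particle $1$ ends this interval at $a$. The oscillation of $g$ is at most $|I_1||I_2|[f]_2$. The contribution is therefore at most $C\varepsilon[f]_2$.

(ii) Let $A_j$ be the event that the label $j$ is not touched during $[0,1]$ and regenerates. Its probability is $q_0=c_0e^{-2\mathbf p}$, and $\p(A_j\cap A_l)=q_0^2e^{2\mathbf p/(N-1)}$ for $j\ne l$. For any set $J$ of $n$ labels, it follows that
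\begin{equation}\label{eq:bessel}
\E\Big(\frac1{nq_0}\sum_{j\in J}\un_{A_j}-1\Big)^2\le\frac Cn.
\end{equation}
On $A_j$, the final positions do not depend on $x_j$. So there is a function $u'$ on $E_{N-1}$, the same for all $j$, such that $\E_\eta[f(\eta_1)\mid A_j]=u'(\eta-\delta_{x_j})$. Since $\p(\cdot\mid A_j)\le\p/q_0$, the proof of (i) also applies to $u'$.

Let $J$ consist of the labels of $n$ particles of $\zeta$ in the cell of $w$, and omit the arguments $y,y',z,z'$. By \eqref{eq:bessel} and the Cauchy-Schwarz inequality,
$$
\Big|\nabla^2u(\zeta+\delta_w)-\frac1n\sum_{j\in J}\nabla^2u'(\zeta+\delta_w-\delta_{x_j})\Big|\le C\big(n^{-1/2}[f]_2+[f]_1/N\big).
$$
The quantity $\nabla^2u'(\zeta+\delta_w-\delta_{x_j})-\nabla^2u'(\zeta)$ is a third difference of $u'$. It is also the difference of two second differences involving the pair $(x_j,w)$, so it is at most $Ce(f)$ by (i). Hence $\nabla^2u(\zeta+\delta_w)$ is within the stated error of $\nabla^2u'(\zeta)$. The same holds for $w'$.

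(iii) Apply \eqref{eq:bessel} to $n$ particles located at $w$, with $f(\eta_1)$ in place of $\Xi$. This gives $|u(\zeta+\delta_w)-u'(\zeta)|\le Cn^{-1/2}\|f\|_\infty$, and likewise for $w'$.
\end{proof}

\begin{lem}[Average discrepancy]\label{lem:average}
Fix $t$ and disjoint Borel sets $K_1,\dots,K_q$. Let $x\in F^N$, $y\in F$, and let $B$ be a set of at least $N/2$ labels. Put $D_i=\eta_t(x^{i\leftarrow y})-\eta_t(x)$ and $\bar D=|B|^{-1}\sum_{i\in B}D_i$. Then, with $C$ independent of $t$ and of the sets,
$$
\E\Big(\sum_{a=1}^q|\bar D(K_a)|\Big)^2\le C\kappa(t)^2+o(1).
$$
\end{lem}

\begin{proof}
Keep each label of $B$ with probability $s=N^{-1/4}$, independently of everything else. Let $B'$ be the set obtained, and let $x'$ be obtained from $x$ by moving all the particles of $B'$ to $y$.

A label which belongs to at most one of the sets $I_i$, $i\in B'$, makes the same contribution to $\eta_t(x')-\eta_t(x)$ and to $\sum_{i\in B'}D_i$. If it belongs to $k\ge2$ of them, the two contributions differ by at most $2+2k\le3k(k-1)$ in norm. Hence
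$$
\E\Big\|\eta_t(x')-\eta_t(x)-\sum_{i\in B'}D_i\Big\|\le3s^2\sum_{i\ne j}\E|I_i\cap I_j|\le C_t\sqrt N.
$$
Applying \eqref{eq:lln} to $x$ and $x'$, and then \eqref{eq:lip}, we get
$$
\sum_{a=1}^q\Big|\sum_{i\in B'}D_i(K_a)\Big|\le C\kappa(t)|B'|+Y,\qquad Y\geq 0,\quad \E Y\le C_tq\sqrt N.
$$
Take the expectation over $B'$ only, use Jensen's inequality and divide by $s|B|\geq N^{3/4}/2$. The positive part of $\sum_a|\bar D(K_a)|-C\kappa(t)$ therefore tends to $0$ in $L^1$. It is bounded in $L^3$ because $\|D_i\|\le2|I_i|$, so it tends to $0$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
We shall choose successively an integer $\tau\geq 1$, a number $\alpha\in(0,1/8)$, two integers $t_0$ and $n$, and finally $\varepsilon$. Let $K=K_1\cup\dots\cup K_q$ be a finite union of cells with $\nu(K^c)\le\alpha/2$. A cell among $K_1,\dots,K_q$ is \emph{crowded} for a configuration if it contains at least $\sqrt N$ of its particles. We write $\rem(f)$ for any quantity bounded in absolute value by
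$$(C'\sqrt\varepsilon+o(1))[f]_2+C'[f]_1/N,$$
where $C'$ does not depend on $\varepsilon$, the cells, $K$ or $N$. By \eqref{eq:crude}, $\rem(S_tf)=\rem(f)$ for fixed $t$.

\smallskip
\emph{Step 1: localization.} For $k\ge0$, let
$$
\cU_k=\big\{\zeta\in E_{N-2}:\ m(\zeta)T_j(K^c)\le\alpha(1+2^{-k})\text{ for }j=0,\dots,k\big\},
$$
and let $[f]_{2,k}$ be the supremum of $|\nabla^2f(\zeta;\cdot)|$ over $\zeta\in\cU_k$. Let $t\ge1$ be an integer, and start the system from some $\zeta\in\cU_{k+t}$ plus two arbitrary particles. By \eqref{eq:lln}, applied to $P_j\un_{K^c}$ and $P_j\un$, the event
\begin{equation}\label{eq:event}
\big\{\text{every }\zeta'\in E_{N-2}\text{ with }\|\zeta'-\eta_t\|\le\sqrt N\text{ belongs to }\cU_k\big\}
\end{equation}
has probability $1-o(1)$. Let $t_0$ satisfy $\beta(t_0)\le\alpha/2$. For $t=t_0$, the same conclusion holds from every initial configuration. The argument which gave \eqref{eq:crude} now gives
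\begin{equation}\label{eq:local}
[S_1f]_{2,k+1}\le C[f]_{2,k}+\rem(f),\qquad[S_{t_0}f]_2\le C_{t_0}[f]_{2,k}+\rem(f).
\end{equation}
In Steps 2 to 5 we prove that
\begin{equation}\label{eq:block}
[S_{\tau+1}f]_{2,k+\tau+1}\le\big(C\kappa(\tau)^2+C_\tau\alpha^{1/4}\big)[f]_{2,k}+\rem(f).
\end{equation}
The constants displayed in \eqref{eq:local} and \eqref{eq:block} depend on none of the parameters other than their subscripts.

\smallskip
\emph{Step 2: averaging over the labels.} Put $u=S_1f$ and $A=[u]_{2,k+1}$. Fix $\zeta\in\cU_{k+\tau+1}$. Let $x$ be $\zeta$ with two more particles placed in a crowded cell of $\zeta$. Let $B$ be the set of labels of $x$ lying in the crowded cells of $\zeta$. For $N$ large, $|B|\ge N/2$.

For distinct $i,j\in B$, the configuration $x_{-ij}$ of the other particles is obtained from $\zeta$ by at most two moves between crowded cells. By Lemma \ref{lem:smooth}(ii) applied to $S_\tau f$, replacing $\zeta$ by $x_{-ij}$ changes $\nabla^2S_{\tau+1}f$ by $\rem(f)$. Moreover any second difference at $x_{-ij}$ is an alternating sum of four terms of the form
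$$\nabla^2S_\tau u(x_{-ij};x_i,y;x_j,z)=\E\,\Xi_{ij}.$$
Here we use the graphical construction on $[0,\tau]$, and $\Xi_{ij}$ is the corresponding alternating sum of values of $u$. It is thus enough to bound, for fixed $y$ and $z$,
\begin{equation}\label{eq:avg}
|B|^{-2}\,\E\sum_{i\ne j\in B}\Xi_{ij}.
\end{equation}

\smallskip
\emph{Step 3: discarding labels.} Write $X=X_\tau(x)$ and $\eta=\eta_\tau(x)$, and let $K'$ be the union of the crowded cells of $\eta$. Let $\Omega_0$ be the event \eqref{eq:event} for the time $\tau$ and the set $\cU_{k+1}$. By \eqref{eq:clusters}, the complement of $\Omega_0$, the pairs with $I_i\cap I_j\ne\emptyset$, and those with $|I_i|\vee|I_j|>N^{1/4}$ contribute $\rem(f)$ to \eqref{eq:avg}. All the other pairs satisfy $|\Xi_{ij}|\le A|I_i||I_j|$.

Call $i\in B$ \emph{good} if $|I_i|\le N^{1/4}$ and $X^l\in K'$ for all $l\in I_i$, and \emph{bad} otherwise. We have $\E\,m(\eta)(F\setminus K')\le2\alpha+o(1)$. By the Cauchy-Schwarz inequality,
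$$
\frac1N\sum_{i\in B}\p(i\text{ bad})\le\frac1N\sum_l\E\big[|I_l^*|;\,X^l\notin K'\big]+o(1)\le C_\tau\sqrt\alpha+o(1).
$$
A second application of this inequality gives
\begin{equation}\label{eq:bad}
\E\Big[|B|^{-2}\sum_{i\text{ bad},\,j\in B}|I_i||I_j|\Big]\le C_\tau\alpha^{1/4}+o(1).
\end{equation}
So the pairs containing a bad label contribute at most $C_\tau\alpha^{1/4}A+\rem(f)$.

\smallskip
\emph{Step 4: bilinearity.} We work on $\Omega_0$, where $K'\neq\emptyset$ for large $N$. Let $\varpi:F\to F$ send each crowded cell of $\eta$ to one of its points and fix the points outside $K'$.

For a good label $i$, let $Y^l=X^l_\tau(x^{i\leftarrow y})$. Order $I_i$ so that the labels with $Y^l\in K'$ come first. Let $\sigma_l$ be the sum of the $\delta_{Y^{l'}}$ over the labels $l'$ which precede $l$ and satisfy $Y^{l'}\notin K'$. Define
$$
\Theta_i=\sum_{l\in I_i}(\delta_{\varpi Y^l}-\delta_{\varpi X^l})\otimes\delta_{\sigma_l},
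$$
a finitely supported signed measure on pairs (point, finite configuration). Define $Y'^{l}$, $\sigma'_l$ and $\Theta'_j$ in the same way from $x^{j\leftarrow z}$.

For a configuration $\sigma$ with $|\sigma|\le2N^{1/4}$ particles, let $\zeta_\sigma\in E_{N-2}$ be obtained from $\eta+\sigma$ by removing the first $|\sigma|+2$ particles of $X$ that lie in $K'$. Define a bilinear form by
$$
\mathbb B(\delta_a\otimes\delta_\sigma,\ \delta_b\otimes\delta_{\sigma'})=u(\zeta_{\sigma+\sigma'}+\delta_a+\delta_b).
$$
Let $\Theta$ and $\Theta'$ be linear combinations of the $\Theta_i$ and of the $\Theta'_j$ respectively. For each $\sigma$, the measure $\Theta(\cdot,\sigma)$ has mass zero. It is therefore a positive combination of measures $\delta_{a'}-\delta_a$, with total weight half its norm. The same is true of $\Theta'$. Since $\zeta_{\sigma+\sigma'}\in\cU_{k+1}$, we obtain
\begin{equation}\label{eq:bilinear}
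|\mathbb B(\Theta,\Theta')|\le A\,\|\Theta\|\,\|\Theta'\|.
\end{equation}

Now let $i,j$ be good with $I_i\cap I_j=\emptyset$. Moving the particles in the chosen orders gives
$$
\Xi_{ij}=\sum_{l\in I_i,\ l'\in I_j}\nabla^2u(\zeta_{l,l'};X^l,Y^l;X^{l'},Y'^{l'}),
$$
where $\zeta_{l,l'}$ is the configuration of the labels other than $l,l'$ after the moves preceding $l$ and $l'$. Because $i$ and $j$ are good, $\zeta_{l,l'}$ and $\zeta_{\sigma_l+\sigma'_{l'}}$ both coincide with $\eta+\sigma_l+\sigma'_{l'}$ outside $K'$. One passes from the first to the second by at most $C(|I_i|+|I_j|)$ moves inside $K'$, during which each crowded cell keeps at least $\sqrt N/2$ particles. We apply Lemma \ref{lem:smooth}(ii) to these moves, and Lemma \ref{lem:smooth}(i) to replace the four points by their images under $\varpi$. This yields
$$
|\Xi_{ij}-\mathbb B(\Theta_i,\Theta'_j)|\le C(|I_i|+|I_j|)^3\big(e(f)+N^{-1/4}[f]_2\big).
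$$
By \eqref{eq:bilinear} and \eqref{eq:clusters}, adding the terms $\mathbb B(\Theta_i,\Theta'_j)$ for the good pairs with $I_i\cap I_j\ne\emptyset$, including $i=j$, changes the average by $O(A/N)=\rem(f)$. Set $\bar\Theta=|B|^{-1}\sum_{i\text{ good}}\Theta_i$, and define $\bar\Theta'$ likewise. We conclude that \eqref{eq:avg} is bounded in absolute value by
\begin{equation}\label{eq:reduced}
A\,\E\big[\|\bar\Theta\|\|\bar\Theta'\|;\,\Omega_0\big]+C_\tau\alpha^{1/4}A+\rem(f).
\end{equation}

\smallskip
\emph{Step 5: the size of $\bar\Theta$.} With the notation of Lemma \ref{lem:average}, let $\bar D^g=|B|^{-1}\sum_{i\text{ good}}D_i$. This measure has mass zero and is non-negative outside $K'$. Hence
$$\chi:=\bar D^g(F\setminus K')=-\bar D^g(K')\le\sum_{a=1}^q|\bar D^g(K_a)|.$$
The number of pairs $(i,l)$ with $i$ good, $l\in I_i$ and $Y^l\notin K'$ is $|B|\chi$, and only these pairs can have $\sigma_l\ne0$. Replacing every $\sigma_l$ by the empty configuration therefore changes $\bar\Theta$ by at most $4\chi$ in norm. The result is the image of $\bar D^g$ under $\varpi$, whose norm is at most $\sum_a|\bar D^g(K_a)|+\chi$. Thus
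$$
\|\bar\Theta\|\le6\sum_{a=1}^q|\bar D^g(K_a)|\le6\sum_{a=1}^q|\bar D(K_a)|+\frac{12}{|B|}\sum_{i\text{ bad}}|I_i|.
$$
Lemma \ref{lem:average} and \eqref{eq:bad} give
$$\E[\|\bar\Theta\|^2;\Omega_0]\le C\kappa(\tau)^2+C_\tau\alpha^{1/4}+o(1),$$
and the same holds for $\bar\Theta'$. Inserting this in \eqref{eq:reduced}, and bounding $A$ by \eqref{eq:local}, proves \eqref{eq:block}.

\smallskip
\emph{Step 6: choice of the parameters.} Choose $\tau$, and then $\alpha$, so that the factor in \eqref{eq:block} is at most $\frac12e^{-3\gamma(\tau+1)/2}$. Choose $t_0$ as in Step 1, and $n$ such that $C_{t_0}2^{-n}\le\frac12e^{-3\gamma t_0/2}$. Put $\tau_*=t_0+n(\tau+1)$. The second inequality of \eqref{eq:local} with $k=n(\tau+1)$, followed by $n$ applications of \eqref{eq:block}, gives
$$
[S_{\tau_*}f]_2\le\tfrac12e^{-3\gamma\tau_*/2}[f]_2+\rem(f).
$$
It remains to take $\varepsilon$ small and then $N$ large.
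\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $N$ be large. Iterating Theorem \ref{th:second} and using \eqref{eq:crude}, we get
\begin{equation}\label{eq:A2}
[S_tf]_2\le Ce^{-3\gamma t/2}[f]_2+\frac CN\sum_{0\le k\tau_*\le t}e^{-3\gamma(t-k\tau_*)/2}[S_{k\tau_*}f]_1.
\end{equation}
By \eqref{eq:spec} and \eqref{eq:WH}, the norm of $\Pi\tP_t\otimes W_t$ is at most $C\kappa_N(t)$, where $\kappa_N(t)=\kappa(t)e^{C_1t/N}$ for some constant $C_1$. Lemma \ref{lem:comm} then gives
\begin{equation}\label{eq:A1}
[S_tf]_1\le C\kappa_N(t)[f]_1+C[S_tf]_2+C\int_0^t\kappa_N(t-s)\Big([S_sf]_2+\frac{[S_sf]_1}N\Big)ds.
\end{equation}
Let $[f]_1\le1$, so that $[f]_2\le2$. Fix $\delta\in(0,1]$ and a finite time horizon. Put $w(t)=\kappa_N(t)e^{\delta t}$, and let $\Sigma<\infty$ be the supremum of $[S_tf]_1/w(t)$ up to this horizon. Since $e^{\gamma t}w(t)$ is non-decreasing, \eqref{eq:A2} gives
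$$[S_tf]_2\le Ce^{-3\gamma t/2}+C\Sigma w(t)/N.$$
Moreover
$$
\int_0^t\kappa_N(t-s)e^{-3\gamma s/2}ds\le Cw(t),\qquad\int_0^t\kappa_N(t-s)w(s)\,ds\le C\delta^{-r}w(t).
$$
Hence \eqref{eq:A1} yields $\Sigma\le C_2+C_2\delta^{-r}\Sigma/N$, where $C_2$ depends neither on $\delta$ nor on the horizon. The choice $\delta=(2C_2/N)^{1/r}$ gives $\Sigma\le2C_2$. This proves \eqref{eq:main} for large $N$.

For every $N$, with probability at least $q_0^N$, there is no arrow during $[0,1]$ and all the particles regenerate. This Doeblin condition gives the existence and uniqueness of $\nu_N$, and the bound $\beta_N(t)\le N(1-q_0^N)^{\lfloor t\rfloor}$. It covers the finitely many remaining values of $N$, both in \eqref{eq:main} and in the bound $C'e^{-ct}$.

For the converse, let $A\subset F$ be a Borel set. The function $f(\eta)=\eta(A)$ is $1$-Lipschitz, so $|S_tf(N\delta_y)-S_tf(N\delta_z)|\le N\beta_N(t)$. By \eqref{eq:lln}, $\dtv(\delta_yT_t,\delta_zT_t)\le\liminf_N\beta_N(t)$. This is enough, because every $\mu T_t$ is a mixture of the measures $\delta_yT_t$.
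\end{proof}

\subsection{Proof of Theorem \ref{th:rate}}

We are now in the discrete case. Let $e^{-\theta}$ and $e^{-\theta_e}$ be the spectral radius and the essential spectral radius of $P_1$ on $\ell^\infty(F)$. Under $(U)$, this $\theta$ is that of Lemma \ref{lem:killed}. The rate $\gamma_*$ may come from the essential spectrum or from an isolated eigenvalue, and we bound $\gamma_N$ in each case.

\begin{lem}[Essential spectrum]\label{lem:ess}
Let $g$ be bounded above and below by positive constants, with $P_tg\le e^{-\vartheta t}g$ for all $t$. Then $\gamma_N\le\theta_e-\vartheta+C/N$, where $C$ depends on $g$.
\end{lem}

\begin{proof}
Differentiating at $t=0$ gives $Qg\le(p-\vartheta)g$. For bounded $\varphi\ge0$, let
$$
\Psi_\varphi(x)=\sum_{i=1}^N\frac{\varphi(x_i)}{\bar g_i},\qquad\bar g_i=\frac1{N-1}\sum_{j\ne i}g(x_j).
$$
This function is comparable to $\sum_i\varphi(x_i)$. No jump changes both the numerator and the denominator of one term. We bound the change of $1/\bar g_i$ from below by its linearization, using convexity. The jumps due to $Q$ then contribute to $\cL\Psi_\varphi$ at least
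$$
\Psi_{Q\varphi}+\Big(\vartheta-\frac{m(pg)}{m(g)}-\frac CN\Big)\Psi_\varphi .
$$
The jumps due to $\cR$ contribute at least
$$
-\Psi_{p\varphi}+\Big(m(p)-\frac{m(p)m(g)-m(pg)}{m(g)}-\frac CN\Big)\Psi_\varphi.
$$
Therefore $\cL\Psi_\varphi\ge\Psi_{(Q-p)\varphi}+(\vartheta-C/N)\Psi_\varphi$. The system does not explode, so $e^{-(\vartheta-C/N)s}\Psi_{P_{t-s}\varphi}(X_s)$ is a bounded local submartingale on $[0,t]$. It follows that
$$\E_\eta[\eta_t(\varphi)]\ge c\,e^{(\vartheta-C/N)t}\,\eta(P_t\varphi).$$
Take $f(\eta)=\eta(K^c)$ with $K$ finite, and fix $o\in F$. For every integer $n\geq 1$,
$$
\beta_N(n)\ge\sup_y\frac{S_nf(N\delta_y)-S_nf(N\delta_o)}N\ge c\,e^{(\vartheta-C/N)n}\sup_yP_n(y,K^c)-\frac{S_nf(N\delta_o)}N.
$$
The last supremum is the distance from $P_n$ to the finite rank operator $\varphi\mapsto P_n(\un_K\varphi)$, so it is at least $e^{-\theta_en}$. The last term tends to $0$ as $K\uparrow F$, and the lemma follows.
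\end{proof}

The proof of the next lemma uses two norms, in the spirit of the spectral stability theorem of Keller and Liverani \cite{KL}.

\begin{lem}[Isolated eigenvalues]\label{lem:isolated}
Assume that $0<\gamma_*<\theta_e-\theta$. Then $(U)$ holds with $\gamma=\gamma_*$ and some $r$. For every such $r$ and all large $N$, $\gamma_N\le\gamma_*+CN^{-1/r}$.
\end{lem}

\begin{proof}
Write $\gamma=\gamma_*$. By \eqref{eq:spec}, the spectral radius of $\tP_1$ on $\{\varphi:\nu(\varphi)=0\}$ is $e^{-\gamma}$, which exceeds its essential spectral radius. This space thus splits into closed invariant subspaces $\cB_1\oplus\cB_2$. The space $\cB_1\ne\{0\}$ is finite dimensional, with all eigenvalues of modulus $e^{-\gamma}$, and the spectral radius on $\cB_2$ is smaller. By \eqref{eq:spec}, $(U)$ holds exactly when $r$ is at least the largest size of a Jordan block on $\cB_1$. Fix such an $r$.

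Fix $x_0\in F^N$, and set
$$
\varrho_t=\frac{\delta_{x_0}W_t}{W_tH(x_0)},\qquad\ell_t(f)=\int\Pi\cG f(\cdot,x)\,\varrho_t(dx),\qquad\|f\|_*=[f]_1+N[f]_2.
$$
The mass of $\varrho_t$ lies in $[c,C]$. By \eqref{eq:WH}, $\varrho_tW_s$ equals $\varrho_{t+s}$ times a factor $e^{O((1+s)/N)}$. Let $\tau$ be an integer. From \eqref{eq:comm} and \eqref{eq:crude} we get, for all $t\geq 0$,
\begin{equation}\label{eq:weak}
\|\ell_t(S_\tau f)-\tP_\tau\ell_{t+\tau}(f)\|_\infty\le C_\tau\|f\|_*/N.
\end{equation}
We claim that, for $t\ge\tau$ and with $C_3$ independent of $\tau$,
\begin{equation}\label{eq:strong}
\|S_\tau f\|_*\le C_3\|\ell_t(f)\|_\infty+\big(C_3e^{-3\gamma\tau/2}+o(1)\big)\|f\|_*.
\end{equation}
Indeed, let $s\le\tau$ and $g=\Pi\cG f(y,\cdot)$. We have $\|g\|_\infty+N[g]_1\le C\|f\|_*$. By Theorem \ref{th:main}, the oscillation of $S_sg$ is at most $C\kappa(s)\|f\|_*$ for large $N$. Since $\varrho_t$ is proportional to $\varrho_{t-s}W_s$, \eqref{eq:WS} shows that $\varrho_t(g)/\varrho_t(\un)$ is within $o(1)\|f\|_*$ of an average of values of $S_sg$. Using \eqref{eq:WS} again,
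$$\|W_sg\|_\infty\le C\|\ell_t(f)\|_\infty+(C\kappa(s)+o(1))\|f\|_*.$$
Lemma \ref{lem:comm} and \eqref{eq:crude} now give
$$[S_sf]_1\le C\kappa(s)\|\ell_t(f)\|_\infty+(C\kappa(s)^2+o(1))\|f\|_*.$$
We insert this in \eqref{eq:A2}. As $\sum_ke^{3\gamma k\tau_*/2}\kappa(k\tau_*)^2<\infty$, we obtain \eqref{eq:strong}.

Put $\lambda=e^{-\gamma\tau}$. Fix $\tau$ so large that $C_3e^{-3\gamma\tau/2}$ and the norm of $\tP_\tau$ on $\cB_2$ are both at most $\lambda/8$. For $\delta\in(0,1/4)$, define a norm on $\cB_1$ by
$$|v|=\sup_{k\ge0}\,((1-\delta)\lambda)^k\|\tP_\tau^{-k}v\|_\infty.$$
It satisfies $\|v\|_\infty\le|v|\le C_\tau\delta^{1-r}\|v\|_\infty$ and $|\tP_\tau v|\ge(1-\delta)\lambda|v|$.

Take $\varphi\in\cB_1$ with $\|\varphi\|_\infty=1$, and $f(\eta)=\eta(\varphi)$. Then $\|f\|_*\le2$ and
$$\ell_t(f)=\varrho_t(\un)\varphi-\varrho_t(m(\varphi))\,\Pi\un.$$
For fixed $t_1$ and all $t\ge t_1$, Lemma \ref{lem:lln} gives $|\varrho_t(m(\varphi))|\le C\kappa(t_1)+o(1)$. Given $n\geq 1$, write for $0\le j\le n$
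$$
f_j=S_{j\tau}f,\qquad\ell_{t_1+(n-j)\tau}(f_j)=v_j+w_j\in\cB_1\oplus\cB_2.
$$
We can thus fix $t_1$ and $L\ge8C_3/\lambda$ such that, for large $N$ and all $n$, we have $|v_0|\ge c$ and the inequalities
\begin{equation}\label{eq:cone}
\|w_j\|_\infty\le|v_j|,\qquad\|f_j\|_*\le L|v_j|
\end{equation}
hold for $j=0$.

Suppose that they hold for some $j<n$. Take $\delta=C_4N^{-1/r}$ with $C_4$ large, and then $N$ large. By \eqref{eq:weak} and \eqref{eq:strong},
\begin{align*}
|v_{j+1}|&\ge\big((1-\delta)\lambda-C_\tau L\delta^{1-r}/N\big)|v_j|\ge(1-2\delta)\lambda|v_j|\geq\tfrac\lambda2|v_j|,\\
\|w_{j+1}\|_\infty&\le(\lambda/8+C_\tau L/N)|v_j|\le|v_{j+1}|,\\
\|f_{j+1}\|_*&\le(2C_3+\lambda L/4)|v_j|\le L|v_{j+1}|.
\end{align*}
So \eqref{eq:cone} holds for all $j\le n$, and $|v_n|\ge c((1-2\delta)\lambda)^n$. On the other hand $|v_n|\le C_N\beta_N(n\tau)$, with $C_N$ independent of $n$. Hence $\gamma_N\le\gamma-\tau^{-1}\log(1-2\delta)$.
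\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Theorem \ref{th:main} gives $\liminf_N\gamma_N\ge\gamma_*$. It also gives $\gamma_N\ge\gamma_*-CN^{-1/r}$ if $(U)$ holds with $\gamma=\gamma_*$. This settles the case $\gamma_*=\infty$.

Let $0<\gamma_*<\infty$. If $\theta_e-\theta\le\gamma_*$, Lemma \ref{lem:ess} with $g=h$ and $\vartheta=\theta$ gives $\gamma_N\le\gamma_*+C/N$. Otherwise Lemma \ref{lem:isolated} applies. Both assertions follow in this case.

It remains to show that $\limsup_N\gamma_N>0$ implies $\gamma_*>0$. For every $\vartheta<\theta$, Lemma \ref{lem:ess} applies to $g=\int_0^\infty e^{\vartheta t}P_t\un\,dt$. Hence $\theta_e-\theta\ge\limsup_N\gamma_N>0$. A positive operator on $\ell^\infty(F)$ whose spectral radius exceeds its essential spectral radius has a non-negative eigenvector for its spectral radius \cite{Nus}. So there is a bounded $h\ge0$, $h\neq 0$, with $P_1h=e^{-\theta}h$. By irreducibility, $h>0$.

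Fix $o\in F$ and $N$ with $\gamma_N>0$. As $n\to\infty$, the quantity $\E_{N\delta_y}[\eta_n(o)]$ converges, uniformly in $y$, to its stationary value, which is positive by irreducibility. For $\varphi\ge0$ we have $\cR\,\eta(\varphi)\le\mathbf p\,\eta(\varphi)$, so \eqref{eq:duhamel} gives
$$\E_{N\delta_y}[\eta_n(o)]\le Ne^{\mathbf pn}M_n(y,o)\le Ne^{2\mathbf pn}P_n(y,o).$$
Thus $\inf_yP_n(y,o)>0$ for some $n$. It follows that $\inf h>0$, and that the Markov kernel $\widehat P=e^{\theta n}h^{-1}P_nh$ satisfies Doeblin's condition. Since
$$\mu T_{kn}\varphi=\frac{\mu\big(h\widehat P^k(\varphi/h)\big)}{\mu\big(h\widehat P^k(1/h)\big)},$$
the sequence $\beta(kn)$ decays geometrically. As $\beta$ is non-increasing, $\gamma_*>0$.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
The number $\beta_N(t)$ is an operator norm of $e^{t\cL}$ on the finite dimensional space of functions on $E_N$ modulo constants. Hence $\gamma_N=\lambda_N$, and Theorems \ref{th:main} and \ref{th:rate} apply.
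\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
Let $\|f\|_\infty\le1$. There is $c>0$ such that $\mu T_1(y)\ge3c$ for all $\mu$ and $y$. By \eqref{eq:lln} and \eqref{eq:clusters}, outside an event of probability $O(1/N)$, every site carries at least $2cN$ particles at time $1$ and $|I_1|\le cN$. Lemma \ref{lem:smooth}(iii) then gives $[S_2f]_1\le CN^{-1/2}$. Since $E_N$ has diameter $N$,
$$d_N(t+2)\le C\sqrt N\,\beta_N(t).$$
The upper bound follows from \eqref{eq:main}, because $\sqrt N\kappa(t_N+s)\to(2\gamma_*)^{1-r}e^{-\gamma_*s}$ for every real $s$.

For the lower bound, let $\|\varphi\|_\infty\le1$ and
$$\phi_u(\mu)=\mu T_u\varphi-\nu(\varphi)=\frac{\mu\tP_u(\varphi-\nu(\varphi))}{\mu\tP_u\un}.$$
By Lemma \ref{lem:killed}, the first two derivatives of $\phi_u$ on the simplex are $O(\kappa(u))$. The process $m(\eta_u)$ makes jumps of size $O(1/N)$ at rate $O(N)$. Its drift is within $O(1/N)$ of the vector field of the flow $(T_u)$. So $u\mapsto\phi_{t-u}(m(\eta_u))$ has drift $O(\kappa(t-u)/N)$, and the bracket of its martingale part grows at rate $O(\kappa(t-u)^2/N)$. We recover the known estimate \cite{Rou,CC}
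$$\sup_{t\geq 0}\E_\eta|m(\eta_t)(\varphi)-m(\eta)T_t\varphi|^2\le C/N.$$
Letting $t\to\infty$ gives $\int|m(\eta)(\varphi)-\nu(\varphi)|^2\nu_N(d\eta)\le C/N$.

Now take $t=t_N-s$. Since $\beta\ge c\kappa$, for large $N$ there are a site $y$ and a set $A$ such that $|\delta_yT_t(A)-\nu(A)|\ge ce^{\gamma_*s}N^{-1/2}$. Chebyshev's inequality for $m(\eta)(A)$, under $\delta_{N\delta_y}S_t$ and under $\nu_N$, gives $d_N(t)\ge1-Ce^{-2\gamma_*s}$.
\end{proof}

\section{The two point space}\label{sect:two}

Let $F=\{1,2\}$, $Q_{1,2}=a>0$ and $Q_{2,1}=b>0$. As noted in \cite{CT}, $\eta_t(1)$ is a birth and death process on $\{0,\dots,N\}$ with rates
$$
b_n=(N-n)\Big(b+p(2)\frac n{N-1}\Big),\qquad d_n=n\Big(a+p(1)\frac{N-n}{N-1}\Big).
$$
Here $\rho=a+b-|p(1)-p(2)|$ and $r=1$. Corollary \ref{cor:gap} reads
$$
\lambda_N=\sqrt{(a-b+p(1)-p(2))^2+4ab}+O(1/N),
$$
which answers the question raised in \cite[Section 4.4]{CT}.

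\begin{Rq}[The prefactor is necessary]\label{rq:prefactor}
For $f(n)=n$, we have $\cL f(n)=b_n-d_n$, whose largest increment is $-\rho$. Hence $[S_tf]_1=1-\rho t+o(t)$ as $t\to0$. A bound $\beta_N(t)\le e^{-ct}$ valid for all $t$ therefore forces $c\le\rho$.
\end{Rq}

\begin{theo}[The loss of order $1/N$ is necessary]\label{th:sharp}
Let $a=2$, $b=1$, $p(1)=0$ and $p(2)=2$, so that $\rho=1$ and $\gamma_*=3$. Then
$$\gamma_N=\lambda_N\le3-\frac4{3N}+O(N^{-3/2}).$$
\end{theo}

\begin{proof}
For a smooth function $\phi$ of $x=n/N$, Taylor's formula gives
$$
\cL\phi=(1-2x)(1+x)\phi'+\frac1N\Big(2x(1-x)\phi'+\frac{1+3x-2x^2}2\phi''\Big)+O(N^{-2}).
$$
For $\psi(x)=(2x-1)/(1+x)$, we obtain $\cL\psi^k=-3k\psi^k+O(1/N)$ and
$$
\cL\psi=-3\psi+\frac1N\Big(-\frac{10}9+\frac43\psi-\psi^2-\frac49\psi^3\Big)+O(N^{-2}).
$$
Hence the function $f=\psi+\frac1N\big(\frac{10}{27}-\frac13\psi^2-\frac2{27}\psi^3\big)$ satisfies
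$$\cL f=-\Big(3-\frac4{3N}\Big)f+O(N^{-2}).$$
Let $V$ be the variance of $f$ under $\nu_N$, and let $\mathcal D=-\int(f-\nu_N(f))\,\cL f\,d\nu_N$ be its Dirichlet form. Then
$$\mathcal D=\Big(3-\frac4{3N}\Big)V+O(N^{-2})\sqrt V.$$
Since $b_n+d_n\ge N$ and $f'\ge c$ for large $N$, we have $\mathcal D\ge c/N$, and thus $V\ge c/N$. The process is reversible, so $\lambda_N\le\mathcal D/V$, which gives the result.
\end{proof}

\end{document}
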